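\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}

\numberwithin{equation}{section}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}

\title[Path graphs and non-abelian supports]{Non-abelian supports and the RAAGs on the complements of path graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of the theorem of Katayama and Kuno which lists the integers $m$ for which $\Mod(S_{g,p})$ contains the right-angled Artin group $G(P_m)$.
An embedding directly produces an increasing sequence of subsurfaces, and the sharp bound on $m$ follows by counting area and disjoint curves.
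No path lifting and no induction on the surface are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro_section}

For a finite simplicial graph $\Gamma$, the {\it right-angled Artin group} (RAAG) $G(\Gamma)$ is
\[
G(\Gamma)=\langle\, V(\Gamma) \mid [u,v]=1 \text{ whenever $u$ and $v$ are not adjacent} \,\rangle .
\]
The notation $G_1\leq G_2$ means that the group $G_1$ embeds in the group $G_2$.
Throughout, $S=S_{g,p}$ is a connected orientable surface of genus $g$ with $p$ punctures, and $\Mod(S)$ is its {\it mapping class group}, which consists of the isotopy classes of orientation-preserving homeomorphisms.
We put $\chi(S)=2-2g-p$ and $\xi(S)=3g-3+p$.
The background of this article is a question of Kim--Koberda \cite[Question 1.1]{Kim-Koberda14}.

\begin{problem}\label{problem}
Given $S$, for which graphs $\Gamma$ is $G(\Gamma)\leq\Mod(S)$?
\end{problem}

Koberda \cite{Koberda12} showed that it suffices for $\Gamma$ to be the intersection graph of a family of curves on $S$.
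Necessary conditions come from the ranks of abelian subgroups (Birman--Lubotzky--McCarthy \cite{BLM83}), from chromatic numbers (Kim--Koberda \cite{Kim-Koberda14}) and from nested subsurfaces (Bering--Conant--Gaster \cite{BCG18}).
Let $P_m$ be the {\it path graph} with vertices $v_1,\ldots,v_m$, in which $v_j$ and $v_k$ are adjacent exactly when $|j-k|=1$.
For these graphs, Katayama and Kuno solved Problem \ref{problem} completely.

\begin{theorem}[{\cite[Theorem 1.3]{Katayama-Kuno18}}]\label{main_theorem}
The group $\Mod(S_{g,p})$ contains a copy of $G(P_m)$ exactly when $m\leq\ell(S_{g,p})$, where
\[
\ell(S_{g,p})=\left\{\begin{array}{ll}
0 & (g=0,\ p\leq 3),\\
2 & ((g,p)\in\{(0,4),(1,0),(1,1)\}),\\
p-1 & (g=0,\ p\geq 5),\\
p+2 & (g=1,\ p\geq 2),\\
2g+p+1 & (g\geq 2).
\end{array}\right.
\]
\end{theorem}

Our purpose is to give a simpler proof of this theorem.
Almost all of the work lies in the ``only if'' part, which is proved in three stages in \cite{Katayama-Kuno18}.
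First, the embedding is replaced with one that sends the generators to multitwists; this rests on \cite[Lemma 2.3]{Kim-Koberda14}, and hence on Koberda's theorem for twists and partial pseudo-Anosov classes.
Second, a path lifting argument based on \cite[Lemma 4.2]{Katayama18} extracts a chain of $m$ curves.
Third, the lengths of chains, and of chains that end in an arc, are bounded together by a case-by-case induction on $(g,p)$.
Later work has extended this method.
The sequel \cite{Katayama-Kuno22} applies the induction to cyclic chains, and Oh--Park \cite{Oh-Park26} carry the reduction to a graph embedding over to a class of hierarchically hyperbolic groups, again through an intermediate RAAG.

Our proof has none of these three stages.
The last three lines of the formula cover the surfaces with $\xi(S)\geq2$, and they can be merged into
\begin{equation}\label{min_formula}
\ell(S)=\min\{\,|\chi(S)|+3,\ \xi(S)+2\,\}.
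\end{equation}
Given an embedding of $G(P_m)$, we pass to powers of the generators and consider the open subsurface $W_k$ on which $\langle v_1,\ldots,v_k\rangle$ acts as a non-abelian group.
The $m-3$ layers between consecutive terms of $W_1\subset\cdots\subset W_{m-2}$ each have area at least $2\pi$, which gives the first bound in \eqref{min_formula}.
Each layer also contains a simple closed geodesic, and there is one more outside $W_{m-2}$, which gives the second bound.
Apart from textbook facts, the argument uses only Ivanov's form of the Nielsen--Thurston classification for subgroups and the virtual cyclicity of pseudo-Anosov centralizers (Theorem \ref{Ivanov_theorem}).

Several ingredients have precedents.
Bering--Conant--Gaster \cite{BCG18} obstruct embeddings by counting along nested subsurfaces filled by multicurves, and they remark that the Euler characteristic gives a better count when these subsurfaces are connected.
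The components of our $W_k$ are the ``IN'' subsurfaces of Kida \cite{Kida10}.
Parts (1) and (2) of Lemma \ref{support_lemma} are routine in Ivanov's theory; see Mangahas \cite[Section 2]{Mangahas13} for the analogue of (1) for active subsurfaces.
The new step is to apply the count to these subsurfaces, which are attached to subgroups rather than to curves.
The count is then sharp whether or not the subsurfaces are connected, so no chain of curves has to be found.
For the ``if'' part we keep the plan of \cite{Katayama-Kuno18}, namely to exhibit a chain and apply Koberda's theorem, but we describe the chains for all genera by a single model.

For completeness we also derive the principal application in \cite{Katayama-Kuno18}.

\begin{corollary}[{\cite[Theorem 1.6]{Katayama-Kuno18}}]\label{virtual_corollary}
For $g\geq2$, some finite index subgroup of $\Mod(S_{0,p})$ embeds in $\Mod(S_{g,0})$ exactly when $p\leq 2g+2$.
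\end{corollary}

The chains are constructed in Section \ref{chain_section}, and the subsurfaces are studied in Section \ref{support_section}.
Section \ref{proof_section} contains the proof of Theorem \ref{main_theorem}, and Section \ref{virtual_section} that of Corollary \ref{virtual_corollary}.

\section{Long linear chains on surfaces}\label{chain_section}

This section is needed only for the ``if'' part of Theorem \ref{main_theorem}.

\begin{definition}
Simple closed curves $\alpha_1,\ldots,\alpha_m$ on $S$ form a {\it linear chain of length $m$} if the geometric intersection number $i(\alpha_j,\alpha_k)$ is positive exactly when $|j-k|=1$.
\end{definition}

When $m\geq4$, the curves of a linear chain are automatically essential and pairwise non-isotopic, because the vertices of $P_m$ have non-empty and pairwise distinct sets of neighbours.

\begin{proposition}\label{chain_proposition}
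If $\xi(S)\geq2$, then $S$ carries a linear chain of length $\ell(S)$.
\end{proposition}

\begin{proof}
A closed surface of genus $h\geq1$ carries a {\it standard chain} of $2h+1$ simple closed curves, in which consecutive curves cross once and all other pairs are disjoint.
For example, take the preimages of the segments $[1,2],\ldots,[2h+1,2h+2]$ in the double cover of the Riemann sphere branched over $1,\ldots,2h+2$.
This settles the case $p=0$, so let $p\geq1$.

Let $\Sigma$ be the closed surface of genus $g$.
If $g=1$, choose a standard chain $a_1,a_2,a_3$ on $\Sigma$.
If $g\geq2$, regard $\Sigma$ as the connected sum of a torus with a standard chain $a_1,a_2,a_3$ and a surface of genus $g-1$ with a standard chain $b_1,\ldots,b_{2g-1}$.
The sum is formed along small disks which miss the chains and lie next to $a_3$ and $b_1$.
Embed the rectangle $R=[0,p]\times[-1,1]$ in $\Sigma$ so that it meets $a_3$ exactly in its left side (if $g\geq1$), meets $b_1$ exactly in its right side (if $g\geq2$), and misses the other chosen curves.
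We obtain $S$ by removing the points $x_j=(j-\frac12,0)$, $1\leq j\leq p$.

For $0\leq j\leq p$, let $C_j$ be the part in $R$ of the circle with centre $(j,0)$ and radius $\frac23$.
Put $\gamma_j=C_j$ for $0<j<p$.
If $g\geq1$, let $\gamma_0$ be obtained from $a_3$ by replacing the diameter of the semicircle $C_0$ with $C_0$.
If $g\geq2$, let $\gamma_p$ be obtained from $b_1$ and $C_p$ in the same way (Figure \ref{chain_figure}).
The following sequences have length $\ell(S)$:
\[
\begin{array}{ll}
\gamma_1,\ldots,\gamma_{p-1} & (g=0),\\
a_1,a_2,\gamma_0,\ldots,\gamma_{p-1} & (g=1),\\
a_1,a_2,\gamma_0,\ldots,\gamma_p,b_2,\ldots,b_{2g-1} & (g\geq2).
\end{array}
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[gray!15] (0,-1) rectangle (4,1);
\draw[thick] (0,1.55)--(0,0.667) arc (90:-90:0.667)--(0,-1.3);
\draw[thick] (4,1.55)--(4,0.667) arc (90:270:0.667)--(4,-1.3);
\foreach \j in {1,2,3}{
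  \draw[thick] (\j,0) circle (0.667);
  \node at (\j,-0.85) {$\gamma_{\j}$};}
\foreach \x in {0.5,1.5,2.5,3.5}{\fill (\x,0) circle (0.045);}
\draw[thick] (-0.5,1.3)--(0.5,1.3);
\draw[thick] (3.5,1.3)--(4.5,1.3);
\node[left] at (-0.5,1.3) {$a_2$};
\node[right] at (4.5,1.3) {$b_2$};
\node[left] at (0,-0.85) {$\gamma_0$};
\node[right] at (4,-0.85) {$\gamma_4$};
\end{tikzpicture}
\caption{The rectangle $R$ for $g\geq2$ and $p=4$. The dots are the punctures.}
\label{chain_figure}
\end{figure}

Non-consecutive curves are disjoint.
Consecutive curves cross once, except for the pairs $\gamma_{j-1},\gamma_j$, which cross twice.
By the bigon criterion \cite[Proposition 1.7]{Farb-Margalit12}, it remains to check that no loop made of one arc of $\gamma_{j-1}$ and one arc of $\gamma_j$ bounds a disk in $S$.
If such a loop leaves $R$, it crosses $a_2$ or $b_2$ exactly once, so it is non-separating.
If it stays in $R$, it encloses one or all of $x_{j-1},x_j,x_{j+1}$ and no other puncture, while its other side has positive genus or contains at least $p-3\geq2$ punctures.
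In neither case does it bound a disk.
\end{proof}

Chains give embeddings through the Dehn twist case of Koberda's theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Koberda12}}]\label{Koberda_theorem}
Let $\chi(S)<0$, and let $\alpha_1,\ldots,\alpha_m$ be pairwise non-isotopic essential simple closed curves on $S$.
Let $\Gamma$ be the graph on these curves whose edges are the pairs with positive geometric intersection number.
Then sufficiently high powers of the Dehn twists along $\alpha_1,\ldots,\alpha_m$ generate a group isomorphic to $G(\Gamma)$.
\end{theorem}

\section{Non-abelian supports}\label{support_section}

Assume that $\xi(S)\geq2$, and give $S$ a complete hyperbolic metric of finite area.
From now on a {\it curve} is a simple closed geodesic, and $\Mod(S)$ acts on curves through their isotopy classes.
Two curves {\it cross} if they are distinct and intersect.
A component $Y$ of the complement of a family of disjoint curves is an open subset of $S$ of area $2\pi|\chi(Y)|$.
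In writing $\Mod(Y)$, we regard $Y$ as a punctured surface.

Let $\Mod_3(S)$ be the kernel of the action of $\Mod(S)$ on $H_1(S;\mathbb{Z}/3\mathbb{Z})$, a subgroup of finite index.
The {\it canonical reduction system} $\sigma(H)$ of a subgroup $H\subset\Mod_3(S)$ is the union of those curves which are fixed by $H$ and cross no curve fixed by $H$.
These curves are pairwise disjoint.
We use the following classical facts.

\begin{theorem}[Ivanov, McCarthy]\label{Ivanov_theorem}
Let $H$ be a subgroup of $\Mod_3(S)$.
\begin{enumerate}
\item[(1)] If $H$ permutes a family of disjoint curves, then it fixes each of these curves and each of their sides.
\item[(2)] For each component $Y$ of $S\setminus\sigma(H)$, the subgroup $H_Y$ of $\Mod(Y)$ induced by $H$ is torsion-free, and it is either trivial or contains a pseudo-Anosov element.
\item[(3)] In the mapping class group of a connected hyperbolic surface of finite area, the centralizer of a pseudo-Anosov element is virtually cyclic.
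\end{enumerate}
\end{theorem}

For (1) and the absence of torsion, see \cite[Chapters 1 and 3]{Ivanov92}.
The alternative in (2) is \cite[Theorem 7.16 and Corollary 7.18]{Ivanov92}.
For (3), see \cite{McCarthy82} or \cite[Chapter 8]{Ivanov92}.

\begin{definition}
The {\it non-abelian support} $W(H)$ of a subgroup $H\subset\Mod_3(S)$ is the union of the components $Y$ of $S\setminus\sigma(H)$ for which $H_Y$ is not abelian.
\end{definition}

Thus $W(H)$ is an open subset of $S$ whose area is an integer multiple of $2\pi$.
The next lemma compares commutation with disjointness.
We write $H'=[H,H]$ and $H''=[H',H']$.

\begin{lemma}\label{support_lemma}
Let $H$ and $K$ be subgroups of $\Mod_3(S)$.
\begin{enumerate}
\item[(1)] If $H\subset K$, then $W(H)\subset W(K)$.
\item[(2)] If $[H,K]=1$, then $W(H)\cap W(K)=\emptyset$.
\item[(3)] If $[H'',K'']\neq1$, then $W(H)\cap W(K)\neq\emptyset$.
\end{enumerate}
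\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{fixed_curve}
\text{every curve fixed by $H$ is disjoint from $W(H)$.}
\end{equation}
Indeed, such a curve does not cross $\sigma(H)$.
It cannot lie inside a component $Y$ of $W(H)$ either, because $H_Y$ contains a pseudo-Anosov element.

(1) The curves of $\sigma(K)$ are fixed by $H$.
By \eqref{fixed_curve}, each component $Y$ of $W(H)$ lies in a component $Z$ of $S\setminus\sigma(K)$.
An element of $H$ that induces the trivial class on $Z$ also does so on $Y$.
Hence the non-abelian group $H_Y$ is a quotient of a subgroup of $K_Z$, and so $Z\subset W(K)$.

(2) Since $K$ centralizes $H$, it permutes the curves of $\sigma(H)$, and therefore fixes them.
By \eqref{fixed_curve}, $\sigma(H)$ misses $W(K)$.
Symmetrically, $\sigma(K)$ misses $W(H)$.
So if a component $Y$ of $W(H)$ meets a component of $W(K)$, then each is contained in the other, and they coincide.
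In that case $K_Y$ centralizes a pseudo-Anosov element of $H_Y$.
Being torsion-free and virtually cyclic, $K_Y$ is cyclic, which contradicts $Y\subset W(K)$.

(3) Let $h\in H'$.
By Theorem \ref{Ivanov_theorem} (1), $h$ has a representative which is the identity near $\sigma(H)$.
Splitting this representative gives $h=ut$, where $u$ is represented by a homeomorphism equal to the identity outside $W(H)$, and $t$ by one equal to the identity on $W(H)$.
If a component $Y$ of $S\setminus\sigma(H)$ is not in $W(H)$, then $H_Y$ is abelian, so $h$ induces the trivial class on $Y$.
Thus $t$ induces the trivial class on every component of $S\setminus\sigma(H)$, and hence it is a product of powers of Dehn twists along curves of $\sigma(H)$ \cite[Proposition 3.20]{Farb-Margalit12}.
Such a product commutes with every mapping class that fixes these curves.
For two elements $h_1=u_1t_1$ and $h_2=u_2t_2$ of $H'$, we therefore have $[h_1,h_2]=[u_1,u_2]$.

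It follows that every element of $H''$ has a representative equal to the identity outside $W(H)$.
The same holds for $K''$ and $W(K)$.
If $W(H)$ and $W(K)$ are disjoint, these representatives commute.
\end{proof}

We also need two observations on words in $G(P_m)$.
Call a word {\it reduced} if it has no subword $v^{\pm1}wv^{\mp1}$, where $v$ is a vertex and $w$ is a possibly empty word involving no vertex adjacent to $v$.
By the normal form theorem for RAAGs (see \cite{Servatius89} or \cite{Crisp-Wiest04}), every element is represented by a reduced word, and no non-empty reduced word represents the identity.

\begin{lemma}\label{word_lemma}
The group $G(P_m)$ has the following properties.
\begin{enumerate}
\item[(1)] If it embeds in a group, then it embeds in each finite index subgroup of that group.
\item[(2)] For $1\leq k\leq m-3$, the subgroups $\langle v_k,v_{k+1}\rangle''$ and $\langle v_{k+2},v_{k+3}\rangle''$ do not commute.
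\end{enumerate}
\end{lemma}

\begin{proof}
(1) For some $N\geq1$, all the elements $v_j^N$ lie in the given subgroup.
The endomorphism $v_j\mapsto v_j^N$ takes reduced words to reduced words, so it is injective.

(2) Take a non-trivial element of the second derived subgroup of the free group on $v_k,v_{k+1}$.
After conjugation by a high power of $v_{k+1}$, it is given by a freely reduced word $x$ which begins and ends with $v_{k+1}^{\pm1}$.
In the same way, choose a word $y$ in the second derived subgroup of the free group on $v_{k+2},v_{k+3}$ which begins and ends with $v_{k+2}^{\pm1}$.
Any two consecutive letters of $xyx^{-1}y^{-1}$ are either equal or belong to adjacent vertices.
Hence this word is reduced, and $[x,y]\neq1$.
\end{proof}

\section{Proof of Theorem \ref{main_theorem}}\label{proof_section}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Case $\xi(S)\leq1$.
If $g=0$ and $p\leq3$, then $\Mod(S)$ is finite, so only the trivial group $G(P_0)$ embeds.
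If $(g,p)$ is $(0,4)$, $(1,0)$ or $(1,1)$, then $\Mod(S)$ has a non-abelian free subgroup of finite index (see \cite[Section 2.2]{Farb-Margalit12}).
So it contains the free group $G(P_2)$, but not $\mathbb{Z}^2$.
For $m\geq3$, the group $G(P_m)$ contains $\langle v_1,v_3\rangle\cong\mathbb{Z}^2$ and does not embed.

\smallskip
Case $\xi(S)\geq2$.
Here $\ell(S)\geq4$.
If $m\leq\ell(S)$, then $G(P_m)\leq\Mod(S)$ by Theorem \ref{Koberda_theorem}, applied to the first $m$ members of the chain in Proposition \ref{chain_proposition}.

Conversely, suppose that $G(P_m)\leq\Mod(S)$.
We may assume that $m\geq4$ and, by Lemma \ref{word_lemma} (1), that $G(P_m)$ is a subgroup of $\Mod_3(S)$.
Put
\[
A_k=\langle v_1,\ldots,v_k\rangle,\qquad \sigma_k=\sigma(A_k),\qquad W_k=W(A_k).
\]
By Lemma \ref{support_lemma} (1), we have $W_1\subset\cdots\subset W_{m-2}$.
So the {\it layers}
\[
L_k=W_{k+1}\setminus W_k\qquad(1\leq k\leq m-3)
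\]
are pairwise disjoint.
The open set $W(\langle v_{k+2},v_{k+3}\rangle)$ misses $W_k$ by Lemma \ref{support_lemma} (2), and it meets the open set $W_{k+1}$ by Lemmas \ref{support_lemma} (3) and \ref{word_lemma} (2).
Hence every layer has non-empty interior.

We first count area.
The area of each layer is positive and is an integer multiple of $2\pi$.
Since $S$ has area $2\pi|\chi(S)|$, we obtain
\begin{equation}\label{area_bound}
m-3\leq|\chi(S)|.
\end{equation}

We next count curves.
To see that $L_k$ contains a curve, take a component $Z$ of $W_{k+1}$ which meets $L_k$.
The curves of $\sigma_{k+1}$ are fixed by $A_k$, so they do not cross those of $\sigma_k$.
Thus, if $Z$ meets $\sigma_k$, it contains a whole curve of $\sigma_k$, and this curve lies in $L_k$.
Otherwise $Z$ lies in a single component of $S\setminus\sigma_k$, and so $Z\subset L_k$.
Since $Z$ carries a pseudo-Anosov class, it is not a pair of pants, and it contains a curve.

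There is one further curve.
The non-trivial group $A_{m-2}$ has no pseudo-Anosov element, because such an element would generate $\mathbb{Z}^2$ together with $v_m$, contrary to Theorem \ref{Ivanov_theorem} (3).
So $\sigma_{m-2}\neq\emptyset$ by Theorem \ref{Ivanov_theorem} (2).
A curve of $\sigma_{m-2}$ misses $W_{m-2}$, and hence all the layers.
We have found $m-2$ pairwise disjoint curves.
Since a pants decomposition of $S$ consists of $\xi(S)$ curves,
\begin{equation}\label{curve_bound}
m-2\leq\xi(S).
\end{equation}
By \eqref{min_formula}, the inequalities \eqref{area_bound} and \eqref{curve_bound} together say that $m\leq\ell(S)$.
\end{proof}

\section{Virtual embeddings between mapping class groups}\label{virtual_section}

As in \cite{Katayama-Kuno18}, the corollary follows from Theorem \ref{main_theorem} and the Birman--Hilden theorem.
We write $\PMod(S)$ for the finite index subgroup of $\Mod(S)$ fixing every puncture.

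\begin{proof}[Proof of Corollary \ref{virtual_corollary}]
Suppose that a finite index subgroup of $\Mod(S_{0,p})$ embeds in $\Mod(S_{g,0})$.
We may assume that $p\geq5$.
This subgroup contains $G(P_{p-1})$ by Theorem \ref{main_theorem} and Lemma \ref{word_lemma} (1).
Applying Theorem \ref{main_theorem} to $S_{g,0}$ gives $p-1\leq2g+1$.

For the converse, let $C$ be the centralizer of a hyperelliptic involution $\iota$ in $\Mod(S_{g,0})$.
The Birman--Hilden theorem states that $C/\langle\iota\rangle\cong\Mod(S_{0,2g+2})$ \cite[Section 9.4]{Farb-Margalit12}.
Since $\iota$ acts on homology as $-1$, the group $C\cap\Mod_3(S_{g,0})$ maps isomorphically onto a finite index subgroup of $\Mod(S_{0,2g+2})$.
This proves the case $p=2g+2$.

As $\Mod(S_{0,p})$ is finite for $p\leq3$, it remains to show that $\PMod(S_{0,q})\leq\PMod(S_{0,q+1})$ for $q\geq4$.
The group $\PMod(S_{0,q})$ is the fundamental group of the space of tuples $(z_1,\ldots,z_{q-3})$ of distinct points of $\mathbb{C}\setminus\{0,1\}$.
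Appending the point $2+\sum_j|z_j|$ is a section of the map that forgets the last point, so it induces the required embedding.
\end{proof}

\end{document}
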